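\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Value}{\mathsf{Value}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ORNOT}{MAX CSP$(\{x\lor y,x,\bar x\})$}

\title{Tight approximability of simultaneous MAX 2-SAT\\ and relatives, under UGC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
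\maketitle

\begin{abstract}
In simultaneous MAX 2-SAT we are given $k$ weighted formulas on the same variables, each with its own target, and we seek one assignment that comes close to all the targets. Bhangale, Kopparty and Sachdeva gave a $(\frac34-\eps)$-approximation. We obtain the ratio $\beta-\eps$, where $\beta\approx 0.94016567$ is the approximation threshold of a single formula. This is optimal under the Unique Games Conjecture (UGC). Thus MAX 2-SAT, unlike MAX CUT, does not become harder to approximate when several objectives must be met at once. Our algorithm runs in time $2^{O(k\log^3k)}$ times a polynomial, and the exponent is optimal up to the logarithmic factors under the Exponential Time Hypothesis. The proof rests on the theorem of Brakensiek, Huang and Zwick that one linear threshold function rounds MAX 2-SAT optimally.

We also determine the threshold of simultaneous \ORNOT, which is about $0.9539799$. For simultaneous MAX SAT with clauses of all lengths we obtain the ratio $\frac45$. The best previous ratio was $\frac12$ in general, and $\frac34-\eps$ for bounded length.
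\end{abstract}

\section{Introduction}

Semidefinite programming (SDP) has been the main tool for approximating constraint satisfaction problems (CSPs) since the work of Goemans and Williamson~\cite{GW95}. For MAX 2-SAT it has led to a complete answer. Lewin, Livnat and Zwick (LLZ)~\cite{LLZ02} designed a rounding algorithm based on thresholds. Austrin~\cite{Aus07} proved a matching hardness result under Khot's Unique Games Conjecture~\cite{Kho02}, assuming that the worst configurations for this algorithm have a simple form. Brakensiek, Huang and Zwick~\cite{BHZ24} proved that they do. The resulting threshold is $\beta=\beta_{LLZ}\approx0.94016567$.

Much less is known when there is more than one objective. In the \emph{simultaneous} version of a CSP we are given $k$ weighted instances on the same variables, and targets $c_1,\dots,c_k$ that some assignment meets. An \emph{$\alpha$-Pareto approximation} is an assignment whose value on the $\ell$-th instance is at least $\alpha c_\ell$, for every $\ell$. A guarantee in expectation is of no use here by itself, since different outcomes of the rounding may be good for different instances.

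Gla{\ss}er, Reitwie{\ss}ner and Witek~\cite{GRW10} gave a $\frac12$-Pareto approximation for MAX SAT with constant~$k$. Bhangale, Kopparty and Sachdeva~\cite{BKS15} began a systematic study, with MAX 2-SAT as their opening example. For clauses of bounded length they obtained the ratio $\frac34-\eps$ by linear programming, in time $2^{O(k^3\log k)}$ times a polynomial. They asked whether SDPs can do better, and showed that the natural SDP relaxation fails badly.

For MAX CUT, Bhangale, Khot, Kopparty, Sachdeva and Thiruvenkatachari~\cite{BKKST18} overcame this failure and obtained the ratio $0.8780$ for constant $k$. This is just short of the Goemans--Williamson constant $\alpha_{GW}\approx0.87856$. They posed the problem of determining which CSPs are harder in the simultaneous setting than in the classical one. Bhangale and Khot~\cite{BK20} then showed that MAX CUT is one of them: under UGC, its simultaneous version cannot be approximated within $\alpha_{GW}-10^{-5}$. For MAX 2-SAT, the simultaneous threshold was only known to lie between $\frac34$ and $\beta$.

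\subsection{Our results}

We close this gap. Throughout, $N$ is the length of the input, $k\ge2$, and the hidden constants may depend on $\eps$.

\begin{theorem}\label{thm:2sat}
For every $\eps>0$ there is a randomized $(\beta-\eps)$-Pareto approximation algorithm for simultaneous MAX 2-SAT that runs in time $2^{O(k\log^3k)}\poly(N)$. For every fixed $k$, it is UG-hard to obtain a $(\beta+\eps)$-Pareto approximation.
\end{theorem}

The same phenomenon holds when clauses of length two may only contain positive literals. Let $\gamma^*\approx0.9539799$ be the single-instance threshold of this problem, found in~\cite{BHZ24}.

\begin{theorem}\label{thm:ornot}
Theorem~\ref{thm:2sat} holds for simultaneous \ORNOT, with $\gamma^*$ in place of $\beta$.
\end{theorem}

Finally, we go beyond $\frac34$ with no restriction on the clauses.

\begin{theorem}\label{thm:sat}
There is a randomized $\frac45$-Pareto approximation algorithm for simultaneous MAX SAT, with clauses of arbitrary length, that runs in time $2^{O(k\log^7k)}\poly(N)$.
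\end{theorem}

Table~\ref{tab:results} summarizes the results. Theorems~\ref{thm:2sat} and~\ref{thm:ornot} are tight in the ratio. We make no such claim for Theorem~\ref{thm:sat}.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
Simultaneous problem & Previous ratio & This paper & Upper bound (UGC)\\ \hline
MAX 2-SAT & $3/4$ \cite{BKS15} & $0.94016\ldots$ & $0.94016\ldots$\\
\ORNOT & $3/4$ \cite{BKS15} & $0.95397\ldots$ & $0.95397\ldots$\\ \hline
MAX SAT, bounded length & $3/4$ \cite{BKS15} & $4/5$ & $<7/8$ for length $\ge5$\\
MAX SAT, all lengths & $1/2$ \cite{GRW10} & $4/5$ & $<7/8$\\ \hline
\end{tabular}
\caption{Pareto approximation ratios, with $\eps$ omitted. The upper bounds are the single-instance bounds of \cite{Aus07,BHZ24} and \cite{BHPZ26}.}\label{tab:results}
\end{table}

\subsection{Significance of the results}

Theorems~\ref{thm:2sat} and~\ref{thm:ornot} answer the question of~\cite{BKKST18} for two problems, and the answer is the opposite of the one for MAX CUT. As far as we know, they are the first exact simultaneous thresholds that are attained by SDP rounding.

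The results also give an algorithmic meaning to the \emph{form} of an optimal rounding scheme. In a general threshold scheme, a random global choice selects the threshold function. Hyperplane rounding is of this kind. The global choice costs nothing when there is one objective, but it can ruin concentration. We show that for satisfiability problems it is the only obstacle: every scheme that uses one fixed function extends to many objectives with no loss in the ratio.

The number of instances that we handle is nearly the largest possible. The running time in Theorem~\ref{thm:2sat} is polynomial for $k\le\log N/(\log\log N)^3$. Under the Exponential Time Hypothesis, no positive ratio is achievable in polynomial time for $k=\omega(\log N)$, even with unit clauses~\cite{BKS15}.

\subsection{Techniques}

The key input is the main theorem of~\cite{BHZ24}: the single function $f(b)=\beta b$ achieves the ratio $\beta$ on every configuration of SDP vectors. With a fixed function, the only randomness shared between variables is one Gaussian vector. It therefore suffices to make every objective insensitive to this vector, and to each individual variable.

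We deal with the variables by branching. A maximum flow shows that an instance either has so much spare weight that random noise satisfies it, or has bounded weight once a few variables are fixed.

To deal with the Gaussian vector we need an SDP solution whose covariance matrix has no large eigenvalue, when weighted by the degrees of any one instance. We compute the SDP solution of \emph{minimum norm}. If it has a large eigenvalue, we guess the value of the corresponding linear form on the unknown good assignment and add this guess as a constraint. Each guess raises the minimum norm by a definite amount, so only $k$ times a polylogarithmic number of guesses are needed. After a small smoothing, each objective is a Lipschitz function of the Gaussian vector, and its tails are exponentially small.

\subsection{Comparison to the works of Bhangale et al.\ and Austrin et al.}

The plan of fixing influential variables, removing global correlation, and rounding with one function is due to~\cite{BKKST18}, which builds on~\cite{BKS15} and on Raghavendra and Tan~\cite{RT12}. Our implementation differs in three ways. First, \cite{BKKST18} requires the rounding to almost fix the variables whose bias is close to $\pm1$. The LLZ function does not do so, and we allow any function. Second, they condition a solution of the Lasserre hierarchy and state their result for constant $k$. We only solve the basic SDP with extra linear constraints. Third, we allow constraints of unbounded arity.

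Austrin, Benabbas and Georgiou~\cite{ABG16} used the linear LLZ function together with the method of~\cite{RT12} to show that a bisection constraint does not make MAX 2-SAT harder. This is the closest analogue of Theorem~\ref{thm:2sat}. It concerns one quadratic objective and one linear side constraint.

\subsection{Other related work}

Removing global correlation by conditioning goes back to Barak, Raghavendra and Steurer~\cite{BRS11} and to~\cite{RT12}. Guruswami and Sinop~\cite{GS12} showed how to avoid solving the whole hierarchy for certain rounding algorithms. Our norm-increment argument is in the spirit of the weak regularity lemma of Frieze and Kannan~\cite{FK99}, and our smoothing is a form of Zwick's outward rotation~\cite{Zwi99}.

For a single MAX SAT instance, Deng~\cite{Den26} recently obtained the ratio $\frac56$. His algorithms choose at random between several roundings, so they do not directly give simultaneous guarantees. Section~\ref{sec:sat} borrows his way of analyzing independent bit flips through a quadratic lower bound.

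A proof of UGC has recently been announced~\cite{OAI26}. Given that proof, ``UG-hard'' may be read as ``NP-hard''. Our algorithms do not depend on it.

\subsection*{Organization}

Section~\ref{sec:prelim} defines the problems and the rounding schemes. Section~\ref{sec:main} proves a general transfer theorem and derives Theorem~\ref{thm:2sat}. Sections~\ref{sec:ornot} and~\ref{sec:sat} prove Theorems~\ref{thm:ornot} and~\ref{thm:sat}. Section~\ref{sec:concl} lists open problems. The body of the paper uses exact real arithmetic, and Appendix~\ref{app:precision} explains why finite precision suffices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simultaneous MAX SAT and its subproblems}

Variables take values in $\{-1,1\}$, and $-1$ stands for true. A clause is a disjunction of literals of distinct variables. A family $\mathcal C$ of clause types is \emph{hereditary} if it is closed under deleting a literal from a clause of length at least two. The families in Theorems~\ref{thm:2sat}--\ref{thm:sat} are hereditary. In particular, MAX 2-SAT includes unit clauses.

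\begin{definition}
An input of simultaneous MAX CSP$(\mathcal C)$ consists of a list of clauses with types in $\mathcal C$, nonnegative weight functions $w_1,\dots,w_k$ on this list, and targets $c_1,\dots,c_k$. We call $w_\ell$ the $\ell$-th \emph{instance}, and let $\Val_\ell(x)$ be the $w_\ell$-weight of the clauses satisfied by $x$. It is promised that some $x^*$ has $\Val_\ell(x^*)\ge c_\ell$ for all $\ell$. An $\alpha$-Pareto approximation algorithm outputs, with probability at least $\frac23$, an assignment $x$ with $\Val_\ell(x)\ge\alpha c_\ell$ for all $\ell$.
\end{definition}

We discard the instances with target $0$ and rescale the others, so from now on \emph{every target is~$1$}. The total weight of an instance can then be exponentially large.

\subsection{Threshold schemes}

Let $\Phi$ be the standard normal distribution function. A \emph{configuration} for a clause $C$ is a distribution $\mu$ over assignments to the variables of $C$, whose biases $b_i=\E_\mu[x_i]$ lie in $(-1,1)$. We write $\Value(C,\mu)$ for the probability that $C$ is satisfied under $\mu$.

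\begin{definition}\label{def:scheme}
A \emph{scheme} is a pair $(f,\kappa)$, where $f:[-1,1]\to[-1,1]$ is efficiently computable and $\kappa\in[0,1]$. It rounds a configuration $\mu$ as follows.
\begin{enumerate}
\item Sample a centered Gaussian vector $G$ that has the same covariance matrix as $\mu$.
\item Set $y_i=-1$ if $G_i\ge\sqrt{1-b_i^2}\;\Phi^{-1}\bigl(\frac{1+f(b_i)}2\bigr)$, and $y_i=1$ otherwise.
\item Independently for each $i$, set $x_i=y_i$ with probability $\kappa$, and otherwise choose $x_i$ uniformly.
\end{enumerate}
Let $\Prob(C,\mu)$ be the probability that $x$ satisfies $C$. The scheme is \emph{$\alpha$-good} for $\mathcal C$ if $\Prob(C,\mu)\ge\alpha\cdot\Value(C,\mu)$ for every clause $C$ with type in $\mathcal C$ and every configuration $\mu$.
\end{definition}

The schemes with $\kappa=1$ form the family $\mathcal{THRESH}^-$ of~\cite{LLZ02}. Note that $\E[y_i]=f(b_i)$. For two variables, the moments $(\E_\mu x_1,\E_\mu x_2,\E_\mu x_1x_2)$ form a feasible configuration in the sense of~\cite{BHZ24}, and the correlation of $G_1$ and $G_2$ is its relative pairwise bias. The results that we need can thus be stated as follows. Their proofs in~\cite{BHZ24} use interval arithmetic. We use no other computer-assisted fact.

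\begin{theorem}[{\cite[Theorem 3.2]{BHZ24}, \cite{Aus07}}]\label{thm:BHZ}
There is a constant $\beta\approx0.94016567$ such that the scheme $(b\mapsto\beta b,\,1)$ satisfies $\Prob(x\lor y,\mu)\ge\beta\cdot\Value(x\lor y,\mu)$ for every configuration $\mu$. For every $\eps>0$, it is UG-hard to approximate MAX 2-SAT within $\beta+\eps$.
\end{theorem}

\begin{theorem}[{\cite[Section 4]{BHZ24}}]\label{thm:BHZ2}
There is a constant $\gamma^*\in[0.9539798,0.95398]$ such that the scheme $(b\mapsto-1+\gamma^*(1+b),\,1)$ satisfies $\Prob(x\lor y,\mu)\ge\gamma^*\cdot\Value(x\lor y,\mu)$ for every configuration $\mu$. For every $\eps>0$, it is UG-hard to approximate \ORNOT\ within $\gamma^*+\eps$.
\end{theorem}

\begin{proposition}\label{prop:llz}
Under the scheme $(b\mapsto\beta b,\,1)$, a literal that is true with probability $q$ under $\mu$ is set to true with probability exactly $\beta q+\frac{1-\beta}2$. The scheme is $\beta$-good for all clauses of length at most two.
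\end{proposition}

\begin{proof}
The first claim restates $\E[y_i]=\beta b_i$, and it settles the unit clauses. Negating a variable negates its bias, its Gaussian, and its threshold, because $f$ is odd. Hence the scheme commutes with negations, and Theorem~\ref{thm:BHZ} applies to all clauses of length two.
\end{proof}

We also need a simple observation about noise. To \emph{resample} an assignment at rate $\eps$ is to replace each variable, independently with probability $\eps$, by a uniform bit.

\begin{proposition}\label{prop:noise}
A satisfied clause of any length is still satisfied after resampling at rate $\eps$ with probability at least $1-\eps/2$.
\end{proposition}

\begin{proof}
One fixed true literal stays true with this probability.
\end{proof}

\subsection{Concentration inequalities}

We use two standard bounds; see \cite[Chapters 5 and 6]{BLM13}.

\begin{lemma}[Bounded differences]\label{lem:mcd}
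Let $X$ be a function of independent random variables, and suppose that changing the $i$-th one changes $X$ by at most $d_i$. Then $\Pr[X\le\E X-t]\le\exp(-2t^2/\sum_id_i^2)$ for $t>0$.
\end{lemma}

\begin{lemma}[Gaussian concentration]\label{lem:gauss}
Let $\br$ be a standard Gaussian vector, and let $H$ be differentiable with $\|\nabla H\|^2\le v$ everywhere. Then $\Pr[H(\br)\le\E H-t]\le\exp(-t^2/(2v))$ for $t>0$.
\end{lemma}

\section{One threshold function rounds all instances at once}\label{sec:main}

Theorem~\ref{thm:2sat} will follow from a general statement.

\begin{theorem}\label{thm:transfer}
Let $\mathcal C$ be hereditary, and suppose that some scheme $(f,\kappa)$ is $\alpha$-good for $\mathcal C$, where $\alpha\le1$. For every $\eps\in(0,\frac12)$, simultaneous MAX CSP$(\mathcal C)$ has an $(\alpha-4\eps)$-Pareto approximation algorithm that runs in time $2^{O(k\log^7k)}\poly(N)$. If the clauses in $\mathcal C$ have bounded length, the time is $2^{O(k\log^3k)}\poly(N)$.
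\end{theorem}

We fix the following parameters:
\[
L=\ln(20k),\qquad \Lambda=\frac4\eps,\qquad W=\Bigl\lceil\frac2\eps\ln\frac{20k\Lambda}{\eps}\Bigr\rceil,\qquad m=\min\{W,\ \text{maximum clause length}\},
\]
\[
\Delta=m\Lambda,\qquad \tau=\frac{\eps^2}{\Delta L},\qquad \lambda=\frac{\eps^3}{2\Delta^2L}.
\]
The proof has three steps.
\begin{enumerate}
\item We fix a few variables so that every instance either is satisfied by noise alone, or has bounded weight and no influential variable.
\item For the instances of the second kind, we find an SDP solution that meets their targets and has small global correlation with respect to each of them.
\item We round this solution, and show that each instance fails with probability at most $\frac3{20k}$.
\end{enumerate}

\subsection{Step 1: Fixing variables}

Let $\pi$ be a partial assignment. The variables that it does not assign are \emph{free}. A clause is \emph{live} if $\pi$ does not satisfy it and it contains a free variable. We identify a live clause with the disjunction of its free literals, whose type is still in $\mathcal C$. It is \emph{short} if it has at most $m$ literals, and \emph{long} otherwise. Long clauses can exist only if $m=W$.

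The \emph{live weight} of instance $\ell$ is the $w_\ell$-weight of the live clauses. It never increases when $\pi$ is extended. The \emph{degree} $d_\ell(i)$ of a free variable $x_i$ is the $w_\ell$-weight of the short live clauses that contain it.

\begin{definition}
A \emph{flow} for instance $\ell$ assigns a number $a(C,i)\ge0$ to each live clause $C$ and each free variable $x_i$ of $C$, so that
\[
\sum_ia(C,i)\le w_\ell(C)\ \text{ for all }C,\qquad\qquad \sum_Ca(C,i)\le\tau\ \text{ for all }i.
\]
Its \emph{size} is the sum of all the numbers. The instance is \emph{rich} under $\pi$ if it has a flow of size $\Lambda$. It is \emph{light} under $\pi$ if its live weight is at most $\Lambda$ and all its degrees are at most $\tau$.
\end{definition}

A light instance satisfies
\begin{equation}\label{eq:degrees}
\sum_id_\ell(i)\le\Delta\qquad\text{and}\qquad\sum_id_\ell(i)^2\le\tau\Delta.
\end{equation}

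\begin{lemma}\label{lem:step1}
In time $2^{2k\Delta/\tau}\poly(N)$ we can list at most $2^{2k\Delta/\tau}$ partial assignments with the following properties. Every assignment extends one of them, and under each of them every instance is rich or light.
\end{lemma}

\begin{proof}
We grow a decision tree from the empty assignment. Richness can be tested by computing a maximum flow. If all instances are rich or light at the current node $\pi$, we list $\pi$. Otherwise we choose an instance $\ell$ that is neither.

\emph{Case 1: the live weight of $\ell$ exceeds $\Lambda$.} Take a maximum flow $a$. Its size is less than $\Lambda$. Let $Z$ be the set of free variables with $\sum_Ca(C,i)=\tau$, so that $|Z|<\Lambda/\tau$. If a live clause $C$ has a free variable outside $Z$, then $\sum_ia(C,i)=w_\ell(C)$, or else the flow could be increased. The total weight of these clauses is therefore less than $\Lambda$. In particular $Z\ne\emptyset$. We branch on all assignments to $Z$. Only clauses with a free variable outside $Z$ can remain live, so this case never occurs again for $\ell$ further down the tree.

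\emph{Case 2: the live weight of $\ell$ is at most $\Lambda$, and $d_\ell(i)>\tau$ for some $i$.} We branch on $x_i$. Consider the quantity
\[
\sum_{C\text{ live}}w_\ell(C)\cdot\min\{m,\ \text{length of }C\}.
\]
It is at most $\Delta$, and it never increases when $\pi$ is extended. Fixing $x_i$ decreases it by more than $\tau$, since every short live clause that contains $x_i$ either stops being live or loses a literal. So this case occurs at most $\Delta/\tau$ times for $\ell$ on any path.

Hence every path fixes at most $k(\Lambda+\Delta)/\tau\le2k\Delta/\tau$ variables.
\end{proof}

\subsection{Step 2: Removing global correlation}

Fix a partial assignment $\pi$ from Lemma~\ref{lem:step1}, and let $\mathcal L$ be the set of light instances. Vectors and matrices are now indexed by the free variables.

A \emph{solution} $Y$ consists of a vector $b$, a symmetric matrix $M$ with unit diagonal, and a distribution $\mu_C$ over assignments to the variables of each short live clause $C$. We require that
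\[
\begin{pmatrix}1&b^{\mathsf T}\\ b&M\end{pmatrix}\succeq0,\qquad \E_{\mu_C}[x_i]=b_i,\qquad \E_{\mu_C}[x_ix_j]=M_{ij}\qquad(x_i,x_j\in C).
\]
This is the basic SDP relaxation. It has polynomial size, since $2^m\le2^W=k^{O(1)}$. The \emph{covariance matrix} of $Y$ is $\Sigma=M-bb^{\mathsf T}\succeq0$.

Let $s_\ell$ be the $w_\ell$-weight of the clauses that are satisfied by $\pi$ or are long, and define
\[
\Value_\ell(Y)\;=\;s_\ell+\sum_{C\text{ short and live}}w_\ell(C)\cdot\Pr_{\mu_C}[C\text{ is satisfied}].
\]
Let $K_0$ be the set of solutions with $\Value_\ell(Y)\ge1$ for all $\ell\in\mathcal L$. It is compact and convex. If $x^*$ extends $\pi$, then $K_0$ contains the integral solution $Y^*$ with $b=x^*$ and $M=x^*(x^*)^{\mathsf T}$, where we restrict $x^*$ to the free variables.

For $\ell\in\mathcal L$, let $D_\ell$ be the diagonal matrix with entries $d_\ell(i)/\Delta$. By~\eqref{eq:degrees}, $\tr D_\ell\le1$.

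\begin{definition}
A solution is \emph{decorrelated} if all eigenvalues of $D_\ell^{1/2}\Sigma D_\ell^{1/2}$ are at most $\lambda$, for every $\ell\in\mathcal L$.
\end{definition}

\begin{lemma}\label{lem:step2}
In time $(1/\lambda)^{O(k/\lambda^2)}\poly(N)$ we can compute a list of decorrelated solutions in $K_0$. If $x^*$ extends $\pi$, the list is not empty.
\end{lemma}

\begin{proof}
Consider the linear map
\[
\Xi(Y)\;=\;\bigl(D_\ell^{1/2}b,\ D_\ell^{1/2}MD_\ell^{1/2}\bigr)_{\ell\in\mathcal L}
\]
into a Euclidean space, where matrices carry the Frobenius norm. The entries of $b$ and $M$ lie in $[-1,1]$ and $\tr D_\ell\le1$, so $\|\Xi(Y)\|^2\le2k$ for every solution.

We grow a tree whose nodes are compact convex subsets of $K_0$, starting from $K_0$. An empty node is a leaf. At a nonempty node $K$ we compute a solution $Y\in K$ that minimizes $\|\Xi(Y)\|$. If $Y$ is decorrelated, we list it and $K$ is a leaf.

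Otherwise there are $\ell\in\mathcal L$ and a unit vector $e$ such that $a=D_\ell^{1/2}e$ satisfies $a^{\mathsf T}\Sigma a>\lambda$. By Cauchy--Schwarz, $\|a\|_1\le1$. For each multiple $t$ of $\sqrt\lambda/2$ in $[-2,2]$ we create the child
\[
K_t\;=\;\bigl\{Y'\in K:\ a^{\mathsf T}M'a-2t\,(a\cdot b')+t^2\le\lambda/4\bigr\}.
\]
Here $b',M',\Sigma'$ denote the data of $Y'$. The new constraint is linear in $Y'$, and there are $O(1/\sqrt\lambda)$ children.

\emph{The tree is shallow.} Let $Y'\in K_t$. Since $(a\cdot b')^2\ge2t(a\cdot b')-t^2$, we have $a^{\mathsf T}\Sigma'a\le\lambda/4$. Using $|a\cdot b|,|a\cdot b'|\le1$, we get
\begin{align*}
\frac{3\lambda}4\;<\;a^{\mathsf T}(\Sigma-\Sigma')a
&\;=\;a^{\mathsf T}(M-M')a+(a\cdot b')^2-(a\cdot b)^2\\
&\;\le\;\bigl\|D_\ell^{1/2}(M-M')D_\ell^{1/2}\bigr\|_F+2\bigl\|D_\ell^{1/2}(b-b')\bigr\|\\
&\;\le\;\sqrt5\,\bigl\|\Xi(Y)-\Xi(Y')\bigr\|.
\end{align*}
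Therefore
\begin{equation}\label{eq:far}
\|\Xi(Y)-\Xi(Y')\|>\lambda/3.
\end{equation}
The point $\Xi(Y)$ has minimum norm in the convex set $\Xi(K)$, which contains $\Xi(Y')$. Thus $\langle\Xi(Y),\Xi(Y')-\Xi(Y)\rangle\ge0$, and
\begin{equation}\label{eq:pyth}
\|\Xi(Y')\|^2\;\ge\;\|\Xi(Y)\|^2+\|\Xi(Y')-\Xi(Y)\|^2.
\end{equation}
So the minimum of $\|\Xi\|^2$ grows by at least $\lambda^2/9$ from a node to any nonempty child. Nonempty nodes therefore have depth at most $18k/\lambda^2$, which gives the running time.

\emph{The solution $Y^*$ survives.} At $Y^*$, the left side of the new constraint equals $(a\cdot x^*-t)^2$. Since $|a\cdot x^*|\le1$, this is at most $\lambda/16$ for one of the chosen values of $t$. Hence, if $Y^*$ belongs to an internal node, it belongs to one of its children. If $x^*$ extends $\pi$, some leaf is therefore nonempty, and that leaf lists a solution.
\end{proof}

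\subsection{Step 3: Rounding}

Let $Y\in K_0$ be decorrelated, and choose vectors $\bu_i$ with $\bu_i\cdot\bu_j=\Sigma_{ij}$. Put $\sigma=\sqrt{1-(1-\eps)^2}$, so that $\sigma\ge\sqrt\eps$. We extend $\pi$ to an assignment $x$ as follows.
\begin{enumerate}
\item Sample a standard Gaussian vector $\br$ and independent standard Gaussians $z_i$. Put
\[
G_i=(1-\eps)\,\bu_i\cdot\br+\sigma z_i,\qquad \tilde b_i=(1-\eps)b_i,\qquad h_i=\sqrt{1-\tilde b_i^2}\;\Phi^{-1}\Bigl(\frac{1+f(\tilde b_i)}2\Bigr).
\]
\item Set $y_i=-1$ if $G_i\ge h_i$, and $y_i=1$ otherwise.
\item Independently for each $i$, set $x_i=y_i$ with probability $\kappa'=\kappa(1-\eps)$, and otherwise choose $x_i$ uniformly.
\end{enumerate}
Conditioned on $\br$, the free variables are independent, and
\begin{equation}\label{eq:p}
p_i(\br)\;:=\;\Pr[x_i=1\mid\br]\;=\;\kappa'\,\Phi\Bigl(\frac{h_i-(1-\eps)\,\bu_i\cdot\br}{\sigma}\Bigr)+\frac{1-\kappa'}2\;\in\;\Bigl[\frac\eps2,\,1-\frac\eps2\Bigr].
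\end{equation}

The rich instances play no role in the SDP. The noise takes care of them.

\begin{proposition}\label{prop:rich}
If instance $\ell$ is rich, then $\Pr[\Val_\ell(x)<1]\le\frac1{20k}$.
\end{proposition}

\begin{proof}
Let $a$ be a flow of size $\Lambda$. Let $X$ be the sum of $a(C,i)$ over the pairs for which the literal of $x_i$ in $C$ is true. A clause contributes at most its weight to $X$, and contributes only if it is satisfied. Hence $X\le\Val_\ell(x)$.

Condition on $\br$. By~\eqref{eq:p}, the expectation of $X$ is at least $\Lambda\eps/2=2$. Changing $x_i$ changes $X$ by at most $\sum_Ca(C,i)\le\tau$, and the squares of these bounds sum to at most $\tau\Lambda\le\tau\Delta$. By Lemma~\ref{lem:mcd}, $X<1$ has probability at most $\exp(-2/(\tau\Delta))\le e^{-L}=\frac1{20k}$.
\end{proof}

For a light instance $\ell$, let $S_\ell$ be the $w_\ell$-weight of the short live clauses that $x$ satisfies, and let $H_\ell(\br)=\E[S_\ell\mid\br]$.

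\begin{proposition}\label{prop:mean}
If instance $\ell$ is light, then $s_\ell+\E S_\ell\ge\alpha-\eps$.
\end{proposition}

\begin{proof}
Let $C$ be a short live clause, and let $\tilde\mu$ be the distribution obtained by resampling $\mu_C$ at rate $\eps$. Its biases are $\tilde b_i\in(-1,1)$, so it is a configuration. Its variances are $1-\tilde b_i^2$, and its covariances are $(1-\eps)^2\Sigma_{ij}$ for $i\ne j$.

The vector $(G_i)_{x_i\in C}$ has the same covariance matrix, because $\Sigma_{ii}=1-b_i^2$ and
\[
\E[G_i^2]\;=\;(1-\eps)^2(1-b_i^2)+1-(1-\eps)^2\;=\;1-\tilde b_i^2 .
\]
So the restriction of $x$ to $C$ is distributed as the output of $(f,\kappa)$ on $\tilde\mu$, resampled at rate $\eps$. We apply Proposition~\ref{prop:noise}, then the goodness of the scheme, and then Proposition~\ref{prop:noise} again:
\[
\Pr[x\text{ satisfies }C]\;\ge\;\Bigl(1-\frac\eps2\Bigr)\,\alpha\cdot\Value(C,\tilde\mu)\;\ge\;\Bigl(1-\frac\eps2\Bigr)^2\alpha\cdot\Pr_{\mu_C}[C\text{ is satisfied}].
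\]
Summing over $C$ gives $s_\ell+\E S_\ell\ge(1-\eps)\,\alpha\cdot\Value_\ell(Y)\ge\alpha-\eps$.
\end{proof}

\begin{proposition}\label{prop:lip}
If instance $\ell$ is light, then $\|\nabla H_\ell\|^2\le\eps^2/(2L)$ everywhere.
\end{proposition}

\begin{proof}
The function $H_\ell$ is a multilinear polynomial in the probabilities $p_i(\br)$. Changing $x_i$ changes $S_\ell$ by at most $d_\ell(i)$, so $|\partial H_\ell/\partial p_i|\le d_\ell(i)$. By~\eqref{eq:p}, $\nabla p_i$ equals $\bu_i$ times a scalar of absolute value at most $1/(\sigma\sqrt{2\pi})\le1/\sqrt\eps$. Hence, at any point,
\[
\nabla H_\ell=\sum_ig_i\bu_i\qquad\text{with}\qquad|g_i|\le d_\ell(i)/\sqrt\eps.
\]
Write $g=D_\ell^{1/2}e$, with $e_i=0$ when $d_\ell(i)=0$. Then $e_i^2\le d_\ell(i)\Delta/\eps$, so $\|e\|^2\le\Delta^2/\eps$ by~\eqref{eq:degrees}. Since $Y$ is decorrelated,
\[
\|\nabla H_\ell\|^2\;=\;g^{\mathsf T}\Sigma g\;=\;e^{\mathsf T}D_\ell^{1/2}\Sigma D_\ell^{1/2}e\;\le\;\frac{\lambda\Delta^2}{\eps}\;=\;\frac{\eps^2}{2L}.\qedhere
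\]
\end{proof}

\begin{proposition}\label{prop:light}
If instance $\ell$ is light, then $\Pr[\Val_\ell(x)<\alpha-4\eps]\le\frac3{20k}$.
\end{proposition}

\begin{proof}
Let $U$ be the $w_\ell$-weight of the long clauses that $x$ does not satisfy. Then $\Val_\ell(x)=s_\ell+S_\ell-U$. We bound the probabilities of three events.

First, by Proposition~\ref{prop:lip} and Lemma~\ref{lem:gauss},
\[
\Pr[H_\ell(\br)\le\E S_\ell-\eps]\le e^{-L}.
\]
Second, conditioning on $\br$ and applying Lemma~\ref{lem:mcd} with~\eqref{eq:degrees},
\[
\Pr[S_\ell\le H_\ell(\br)-\eps]\le\exp(-2\eps^2/(\tau\Delta))=e^{-2L}.
\]
Third, a long clause has more than $W$ free literals. By~\eqref{eq:p} and conditional independence, it is unsatisfied with probability at most $(1-\eps/2)^W\le\eps/(20k\Lambda)$. The long clauses have total weight at most $\Lambda$, so Markov's inequality gives $\Pr[U\ge\eps]\le\frac1{20k}$.

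If none of these events occurs, then $\Val_\ell(x)\ge s_\ell+\E S_\ell-3\eps\ge\alpha-4\eps$, by Proposition~\ref{prop:mean}.
\end{proof}

\subsection{Wrapping up}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For every $\pi$ listed by Lemma~\ref{lem:step1}, we run the algorithm of Lemma~\ref{lem:step2} and round each solution that it lists. Among the resulting assignments, we output one that maximizes $\min_\ell\Val_\ell(x)$.

Some listed $\pi$ is extended by $x^*$, and for this $\pi$ at least one decorrelated solution is rounded. By Propositions~\ref{prop:rich} and~\ref{prop:light} and a union bound over the $k$ instances, this rounding satisfies $\Val_\ell(x)\ge\alpha-4\eps$ for all $\ell$ with probability at least $\frac{17}{20}$.

For fixed $\eps$, both $\Delta/\tau$ and $1/\lambda$ are $O(m^2L)$. The total time is therefore
\[
2^{O(k\,m^4L^2\log(mL))}\poly(N).
\]
We always have $m\le W=O(\log k)$, and $m=O(1)$ if the clauses have bounded length.
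\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2sat}]
By Proposition~\ref{prop:llz}, the scheme $(b\mapsto\beta b,\,1)$ is $\beta$-good for MAX 2-SAT. Theorem~\ref{thm:transfer}, applied with $\eps/4$, gives the algorithm. For the hardness, take $k$ copies of a hard formula from Theorem~\ref{thm:BHZ}, and let every target be the completeness value of the reduction.
\end{proof}

\section{Simultaneous \texorpdfstring{\ORNOT}{MAX CSP(x or y, x, not x)}}\label{sec:ornot}

This problem has the flavor of a multi-criteria vertex cover: each instance rewards the edges that a chosen vertex set covers, as well as the vertices that it includes or leaves out.

\subsection{The rounding scheme}

We use the scheme of Theorem~\ref{thm:BHZ2}. Its threshold function is not odd, which Theorem~\ref{thm:transfer} allows.

\begin{proposition}\label{prop:gamma}
The scheme $(b\mapsto-1+\gamma^*(1+b),\,1)$ is $\gamma^*$-good for $\{x\lor y,x,\bar x\}$.
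\end{proposition}

\begin{proof}
Theorem~\ref{thm:BHZ2} covers $x\lor y$. If a variable is false with probability $q=\frac{1+b}2$ under $\mu$, the scheme makes it false with probability $\gamma^*q$. It therefore makes it true with probability $1-\gamma^*q\ge\gamma^*(1-q)$.
\end{proof}

\subsection{Matching hardness}

\begin{proof}[Proof of Theorem~\ref{thm:ornot}]
The family $\{x\lor y,x,\bar x\}$ is hereditary, so Proposition~\ref{prop:gamma} and Theorem~\ref{thm:transfer} give the algorithm. The hardness follows from Theorem~\ref{thm:BHZ2}, again by taking $k$ copies of one instance.
\end{proof}

\section{Simultaneous MAX SAT}\label{sec:sat}

Algorithms for MAX SAT usually toss a global coin to choose between a rounding that is good for short clauses and one that is good for long clauses. We cannot afford such a coin. Instead we apply the LLZ function and then add independent noise.

\subsection{The rounding scheme}

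We use the scheme $(b\mapsto\beta b,\,0.64)$. It keeps each $y_i$ with probability $\nu=0.82$ and flips it with probability $0.18$. Let $\rho=0.18/0.82=9/41$.

As in~\cite{Den26}, we bound the effect of the flips by a quadratic polynomial in the number of true literals. Such a polynomial only involves pairs of literals, so Proposition~\ref{prop:llz} is all that we need to know about the Gaussians. For $j\ge1$, define
\[
Q_j(c)=c\,(j+1-c),\qquad\qquad B_j=\min_{1\le c\le j}\frac{j\,(1-\rho^c)}{Q_j(c)}.
\]

\begin{lemma}\label{lem:clause}
Let $C$ be a clause of length $j$, and let $\mu$ be a configuration with $\Value(C,\mu)=z$. Then
\[
\Prob(C,\mu)\;\ge\;1-\nu^j+\nu^jB_j\Bigl(\beta z-\frac{(j-2)(1-\beta)}2\Bigr).
\]
\end{lemma}

\begin{proof}
For an assignment $y$, let $c(y)$ be the number of true literals of $C$. Let $P(y)$ be the number of unordered pairs of literals of $C$ that contain a true literal. Then $2P=c\,(2j-c-1)$, and hence
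\[
Q_j(c)\;=\;2P-(j-2)\,c.
\]
Now let $y$ be the assignment produced by the scheme before the flips. Applying Proposition~\ref{prop:llz} to each pair and to each literal gives
\[
\E P(y)\ge\beta\,\E_\mu P,\qquad\qquad \E c(y)=\beta\,\E_\mu c+\frac{j(1-\beta)}2 .
\]
We have $Q_j(0)=0$ and $Q_j(c)\ge j$ for $1\le c\le j$, so $\E_\mu Q_j(c)\ge jz$. It follows that
\[
\E\,Q_j(c(y))\;\ge\;\beta\,\E_\mu Q_j(c)-\frac{j(j-2)(1-\beta)}2\;\ge\;j\Bigl(\beta z-\frac{(j-2)(1-\beta)}2\Bigr).
\]
Given $y$, the clause is unsatisfied after the flips with probability $(1-\nu)^{c}\nu^{j-c}=\nu^j\rho^{c}$, where $c=c(y)$. Thus
\[
\Prob(C,\mu)=1-\nu^j+\nu^j\,\E\bigl[1-\rho^{c(y)}\bigr].
\]
The lemma follows, since $1-\rho^c\ge B_jQ_j(c)/j$ for $0\le c\le j$.
\end{proof}

\subsection{The approximation ratio}

\begin{proposition}\label{prop:sat}
The scheme $(b\mapsto\beta b,\,0.64)$ is $0.8003$-good for clauses of all lengths.
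\end{proposition}

\begin{proof}
If $j\ge9$, the flips alone satisfy the clause with probability at least $1-\nu^9>0.83$.

Let $j\le8$. The bound in Lemma~\ref{lem:clause} is affine in $z$, so it suffices to show that it is nonnegative at $z=0$ and at least $0.8003$ at $z=1$. We use $\frac{1-\beta}2\le0.03$. At $z=0$ the bound is nonnegative, because $B_j\le1$ and $0.03\,(j-2)\le0.18\le1-\nu^j$. At $z=1$ it is at least
\[
R_j\;=\;1-\nu^j+\nu^jB_j\,(1-0.03j).
\]
For $j\le8$, the minimum that defines $B_j$ is attained at $c=\lceil j/2\rceil$. This gives the following values, all rounded down.
\begin{center}
\begin{tabular}{|c|cccccccc|}
\hline
$j$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
$B_j$ & 0.7804 & 0.7804 & 0.7138 & 0.6345 & 0.5496 & 0.4947 & 0.4364 & 0.3990\\
$R_j$ & 0.8007 & 0.8208 & 0.8067 & 0.8003 & 0.8024 & 0.8193 & 0.8366 & 0.8575\\ \hline
\end{tabular}
\end{center}
Every $R_j$ is at least $0.8003$.
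\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Apply Theorem~\ref{thm:transfer} to the scheme of Proposition~\ref{prop:sat}, with $\eps=10^{-5}$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

We have shown that, under UGC, simultaneous MAX 2-SAT and simultaneous \ORNOT\ have the same approximation thresholds as their single-instance versions. In both cases the reason is that one fixed threshold function is optimal.

The Horn restriction of MAX 2-SAT remains open. Its single-instance threshold is about $0.94615981$, but the optimal algorithm of~\cite{BHZ24} chooses between two threshold functions with a global coin. Our results place the simultaneous threshold between $\beta$ and this number. Is the problem strictly harder with several objectives, as MAX CUT is?

For simultaneous MAX SAT, a gap remains between $\frac45$ and the single-instance ratio $\frac56$ of~\cite{Den26}. By Theorem~\ref{thm:transfer}, any better scheme would improve Theorem~\ref{thm:sat} at once.

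Finally, we do not know whether the ratio $\beta-\eps$ can be achieved in time $2^{O(k)}\poly(N)$. The logarithmic factors in our exponent come from the union bound over the instances. Removing them seems to call for a local lemma for Lipschitz functions of a Gaussian vector.

\appendix

\section{Finite precision}\label{app:precision}

Only Lemma~\ref{lem:step2} needs care, since it uses exact minimizers. We relax the constraints of $K_0$ to $\Value_\ell\ge1-\eps$, which costs one more $\eps$ in the ratio. We also impose the depth bound derived below.

\paragraph{The relevant nodes have interior points.}
Let $Y^\circ$ be the solution given by resampling the free variables of $x^*$ at rate $\eta=\lambda/100$. Its moment matrix is positive definite, its local probabilities are at least $(\eta/2)^m$, and $\Value_\ell(Y^\circ)\ge1-\eta/2$ for $\ell\in\mathcal L$. When $|a\cdot x^*-t|\le\sqrt\lambda/4$, the left side of the constraint defining $K_t$ is at most $(\sqrt\lambda/4+\eta)^2+2\eta<\lambda/8$ at $Y^\circ$.

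Thus every node on the path followed by $x^*$ contains a ball of radius $2^{-\poly(N)}$, relative to the linear equations that define a solution. At such a node the ellipsoid method~\cite{GLS88} finds, in polynomial time, a feasible $Y$ for which $\|\Xi(Y)\|^2$ is within $(\lambda/12)^2$ of the minimum. Nodes at which it fails to do so are discarded.

\paragraph{The tree stays shallow.}
Let $Y_{\min}$ be an exact minimizer at the node. Inequality~\eqref{eq:pyth}, applied to $Y_{\min}$ and $Y$, gives $\|\Xi(Y)-\Xi(Y_{\min})\|\le\lambda/12$. The proof of~\eqref{eq:far} does not use the minimality of $Y$. Hence every point of a child is at distance more than $\lambda/4$ from $Y_{\min}$ under $\Xi$. The exact minimum grows by at least $\lambda^2/16$ at each level, and the depth is at most $32k/\lambda^2$.

\paragraph{The remaining operations.}
An approximate eigenvector computation either finds a suitable rational $a$ with $a^{\mathsf T}\Sigma a>\lambda$, or certifies that all eigenvalues are at most $2\lambda$. So it suffices to run Step~2 with $\lambda/2$.

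Changing $f$ by at most $\eps/\Delta$ changes each $y_i$ with probability at most $\eps/\Delta$. By~\eqref{eq:degrees} it changes $\E S_\ell$ by at most $\eps$, and the other estimates of Step~3 hold for every $f$. Approximations of $\beta$ and $\gamma^*$ are therefore enough. Computing the $G_i$ and $h_i$ to a small inverse-polynomial accuracy changes the distribution of $x$ by a negligible amount, because each $G_i$ has bounded density.

Altogether the ratio is $\alpha-6\eps$. This does not affect Theorems~\ref{thm:2sat}--\ref{thm:sat}.

\end{document}
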